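# The optimal localization error of spectral multiscale methods for inhomogeneous boundary value problems with high contrast coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Chung bounded the error of the Constraint Energy Minimizing Generalized Multiscale Finite Element Method (CEM-GMsFEM) for inhomogeneous boundary value problems by a source term plus a localization term. The latter grows with the contrast and with the inverse mesh size. We keep their auxiliary space, number of unknowns and oversampling regions, and replace the local minimization problems by local wave problems. Let $\Lambda$ be the smallest omitted eigenvalue, $m$ the number of oversampling layers and $\beta$ the normalized width of a layer. The localization term becomes $\|u\|_a/\cosh(\beta m\sqrt\Lambda)$ for Neumann and Robin data, and at most $\|u\|_a/\sinh(\beta m\sqrt\Lambda)$ when Dirichlet data are present. No other constant appears, whatever the coefficient, mesh and dimension. Lower bounds show that both quantities are exactly optimal in the worst case, and that the original basis admits no such estimate. We also give a fully discrete version.

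## 1 Introduction

Flow in porous media and heat conduction in composites lead to elliptic equations whose coefficients vary by many orders of magnitude over short distances. These problems are often driven through the boundary. A coarse model should therefore handle inhomogeneous boundary values with an accuracy that does not depend on the contrast.

Localized Orthogonal Decomposition (LOD) methods [13, 8] and the CEM-GMsFEM [3] compute basis functions on regions consisting of $m$ layers of coarse elements. Contrast-independent decay of LOD bases is known under structural conditions on the coefficient [14, 7]. Local spectral problems give such decay rates without these conditions [3, 12]. Stabilized LOD constructions remove negative powers of the mesh size $H$ from the localization error [4]. Super-exponential local decay has recently been proved, with an exponent that degenerates as the contrast grows; see [5] and the references there. On the other hand, no locally computed space with a fixed number of layers and of local functions converges uniformly over rough coefficients [18].

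Our starting point is the main theorem of Ye and Chung [19, Theorem 2]. For Dirichlet data $g$ with a lifting $\tilde g$ and Neumann data $q$, their relaxed CEM-GMsFEM has an energy error of at most
$$
\frac{\|f\|_{s^{-1}}}{\sqrt\Lambda}+c_\star\sqrt{C_{\rm ol}}\,\theta^{\frac{m-1}2}(m+1)^{\frac d2}\Big\{\|\tilde g\|_a+C_{\rm tr}\|q\|_{L^2(\Gamma_{\rm N})}+C_{\rm inv}\|w^{\rm glo}\|_a+\|\pi w^{\rm glo}\|_s\Big\},\tag{1}
$$
where $w^{\rm glo}$ is the coarse part of the unlocalized solution. The bracket can be as large as $H^{-1}$ times the square root of the contrast, and the $O(H)$ estimate deduced from (1) assumes $C_{\rm inv}=O(1)$. Moreover, $\theta\ge\max\{1/2,e^{-\sqrt\Lambda}\}$, so the proved decay rate saturates as the auxiliary space is enriched. The approach has been carried over to elasticity, convection–diffusion and networks [16, 17, 20], and the saturation persists in the recent analysis [20].

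We construct a method with the same auxiliary space and oversampling regions for which
$$
\|u-u_{\rm ms}\|_a\le\frac{\|f\|_{s^{-1}}}{\sqrt\Lambda}+\left(\frac{\|u_{\rm D}\|_a^2}{\sinh^2T}+\frac{\|u-u_{\rm D}\|_a^2}{\cosh^2T}\right)^{1/2},\qquad T=\beta m\sqrt\Lambda. \tag{2}
$$
Here $u_{\rm D}$ is the extension of $g$ of least energy, which is never computed. One can take $\beta=1$ in the theoretical setting of [19] and $\beta=\sqrt{24}$ in its experiments. The second term is at most $\|u\|_a/\sinh T$. Its decay factor per layer, $e^{-\beta\sqrt\Lambda}$, is at most the square of the factor $\sqrt\theta$ in (1) and tends to zero as $\Lambda\to\infty$. We also prove that $1/\cosh T$ and $1/\sinh T$ cannot be lowered by any method with the same locality. To our knowledge, the exact worst-case localization error had not been determined before.

Several ingredients are borrowed. Applying a Chebyshev-type function of the operator to discontinuous local functions is the idea of smoothed aggregation [15]. Two-grid bounds that improve with the polynomial degree are given in [10], and polynomial approximations of LOD-type spaces in [9, 11]. Localizing functions of an operator by finite propagation speed goes back to [2], and wave equations serve as cell problems in [1]. Our multiplier $S$ below is, up to scaling, the Fourier transform of the Kaiser window [6]. The new step is Lemma 2, which combines the auxiliary space estimate with the identity $\cos^2+\sin^2=1$ without any loss.

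Section 2 fixes the notation. Section 3 presents the method, its analysis and its discrete version. Section 4 proves the lower bounds and shows that a change of basis is necessary.

## 2 Preliminaries

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain whose boundary is the disjoint union of $\Gamma_{\rm D}$ and $\Gamma_{\rm N}$. We treat the three types of boundary conditions together:
$$
-\operatorname{div}(\mathbf A\nabla u)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma_{\rm D},\qquad \nu\cdot\mathbf A\nabla u+\mathbf bu=q\ \text{ on }\Gamma_{\rm N}. \tag{3}
$$

**A1** The matrix $\mathbf A(x)$ is measurable and symmetric, with eigenvalues in $[A_1,A_2]\subset(0,\infty)$, and $0\le\mathbf b\in L^\infty(\Gamma_{\rm N})$. Either $\Gamma_{\rm D}$ has positive measure or $\mathbf b\not\equiv0$.

**A2** We have $f\in L^2(\Omega)$ and $q\in L^2(\Gamma_{\rm N})$, and $g$ is the trace of a function in $H^1(\Omega)$.

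Put $V=\{v\in H^1(\Omega):v=0\text{ on }\Gamma_{\rm D}\}$ and
$$
a(v,w)=\int_\Omega\mathbf A\nabla v\cdot\nabla w+\int_{\Gamma_{\rm N}}\mathbf bvw,\qquad\|v\|_a^2=a(v,v).
$$
The solution splits as $u=u_{\rm D}+u_{\rm N}+u_f$. Here $u_{\rm D}=g$ on $\Gamma_{\rm D}$, the functions $u_{\rm N}$ and $u_f$ lie in $V$, and for all $v\in V$
$$
a(u_{\rm D},v)=0,\qquad a(u_{\rm N},v)=\int_{\Gamma_{\rm N}}qv,\qquad a(u_f,v)=\int_\Omega fv. \tag{4}
$$
In particular, $\|u\|_a^2=\|u_{\rm D}\|_a^2+\|u-u_{\rm D}\|_a^2$.

Let $\mathcal T^H=\{K_i\}_{i=1}^N$ be a conforming mesh of closed simplicial or tensor-product elements. A *mesh set* $\Sigma$ is a union of elements and faces. Set $\Sigma^0=\Sigma$, and let $\Sigma^m$ be the union of the elements that meet $\Sigma^{m-1}$. Thus $K_i^m$ is the usual oversampling region. We fix a positive weight $\tilde\kappa$, with $\tilde\kappa,\tilde\kappa^{-1}\in L^\infty(\Omega)$, and a number $\beta>0$ as follows.

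**A3** For each mesh set $\Sigma$ there is a Lipschitz function $\chi_\Sigma:\overline\Omega\to[0,1]$ that equals $0$ on $\Sigma$, equals $1$ outside $\Sigma^1$, and satisfies $\beta^2\mathbf A\nabla\chi_\Sigma\cdot\nabla\chi_\Sigma\le\tilde\kappa$.

This places no restriction on the coefficient, and both weights of [19] qualify.

- The theory in [19] uses $\tilde\kappa=(N_{\rm v}-1)\sum_j\mathbf A\nabla\eta_i^j\cdot\nabla\eta_i^j$, where $\eta_i^j$ are the $N_{\rm v}$ nodal functions of $K_i$. Let $\chi_\Sigma$ be the sum of the nodal functions of the vertices outside $\Sigma$. On each element it is constant or has at most $N_{\rm v}-1$ terms, so the Cauchy–Schwarz inequality gives $\beta=1$.
- On a mesh of cubes of side $H$, the weight $\tilde\kappa=\beta^2\lambda_{\max}(\mathbf A)/H^2$ satisfies A3 with $\chi_\Sigma=\min\{1,\operatorname{dist}(\cdot,\Sigma)/H\}$. The experiments in [19] use $\beta^2=24$.

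Write $s(v,w)=\int_\Omega\tilde\kappa vw$, $\|v\|_s^2=s(v,v)$ and $\|f\|_{s^{-1}}=\|f/\tilde\kappa\|_s$. On each element consider the eigenvalue problem
$$
\int_{K_i}\mathbf A\nabla\phi\cdot\nabla v+\int_{\partial K_i\cap\Gamma_{\rm N}}\mathbf b\phi v=\lambda\int_{K_i}\tilde\kappa\phi v\qquad\forall v\in H^1(K_i),
$$
with eigenpairs $(\lambda_i^j,\phi_i^j)_{j\ge0}$ in increasing order. The auxiliary space $V^{\rm aux}$ is spanned by the $\phi_i^j$ with $j\le l_i$, extended by zero. Let $\pi$ be the $s$-orthogonal projection onto it, and fix $0<\Lambda\le\min_i\lambda_i^{l_i+1}$. Expanding in eigenfunctions on each element and summing gives
$$
\|v-\pi v\|_s\le\Lambda^{-1/2}\|v\|_a\qquad\forall v\in H^1(\Omega). \tag{5}
$$

The analysis also uses the global eigenpairs $(\mu_k,\xi_k)$, defined by $\xi_k\in V$ and $a(\xi_k,v)=\mu_ks(\xi_k,v)$ for all $v\in V$. We have $\mu_k>0$, and we choose the $\xi_k$ to be an $s$-orthonormal basis of $L^2(\Omega)$. Let $v_k=s(v,\xi_k)$. Then $v\in V$ exactly when $\sum_k\mu_kv_k^2<\infty$, and in that case the sum equals $\|v\|_a^2$. We write $F(\mathcal L)v=\sum_kF(\mu_k)v_k\xi_k$.

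Finally, put $t=\beta m$ with $m\ge1$, so that $T=t\sqrt\Lambda$, and define the entire functions
$$
C_\tau(\mu)=\cos\big(\tau\sqrt{\mu-\Lambda}\big),\qquad S_\tau(\mu)=\frac{\sin(\tau\sqrt{\mu-\Lambda})}{\sqrt{\mu-\Lambda}}.
$$
Both $C_\tau$ and $\sqrt{1+\mu}\,S_\tau$ are bounded for $\mu\ge0$ and $0\le\tau\le t$. Hence $S_\tau(\mathcal L)$ maps $L^2(\Omega)$ into $V$. We abbreviate $C=C_t$ and $S=S_t$. Then
$$
C(\mu)^2+(\mu-\Lambda)S(\mu)^2=1,\qquad C(0)=\cosh T,\qquad\sqrt\Lambda\,S(0)=\sinh T. \tag{6}
$$

## 3 Computational method and analysis

### 3.1 Method

Basis functions and boundary correctors come from a single problem. Given $(\phi,g,q)$ with $\phi\in L^2(\Omega)$, solve for $0<\tau<t$
$$
\begin{aligned}
&\tilde\kappa\ddot w-\operatorname{div}(\mathbf A\nabla w)=\Lambda\tilde\kappa w,\qquad w(0)=0,\quad\dot w(0)=\phi,\\
&w=\frac{\sinh(\tau\sqrt\Lambda)}{\sinh T}\,g\ \text{ on }\Gamma_{\rm D},\qquad \nu\cdot\mathbf A\nabla w+\mathbf bw=\frac{\cosh(\tau\sqrt\Lambda)}{\cosh T}\,q\ \text{ on }\Gamma_{\rm N}.
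\end{aligned}\tag{7}
$$
A solution is a function $w\in C^0([0,t];H^1)\cap C^1([0,t];L^2)$ with $w(0)=0$ and the stated Dirichlet values, such that $W(\tau)=\int_0^\tau w$ satisfies
$$
s(\dot w,v)+a(W,v)-\Lambda s(W,v)=s(\phi,v)+\frac{\sinh(\tau\sqrt\Lambda)}{\sqrt\Lambda\cosh T}\int_{\Gamma_{\rm N}}qv\qquad\forall v\in V. \tag{8}
$$
To solve (7) *on $\Sigma^m$* means to restrict $w$ and $v$ to functions that vanish outside $\Sigma^m$.

**Step 1** Let $\Sigma$ be the union of the boundary faces that carry nonzero data. Solve (7) on $\Sigma^m$ with data $(0,g,0)$ and $(0,0,q)$. Denote the final values $w(t)$ by $\mathcal D^mg$ and $\mathcal N^mq$.

**Step 2** For $j\le l_i$, solve (7) on $K_i^m$ with data $(\phi_i^j,0,0)$ and set $\psi_i^{j,m}=w(t)$. Let $V^m_{\rm ms}$ be the span of these functions.

**Step 3** Find $w^m\in V^m_{\rm ms}$ such that
$$
a(w^m,v)=\int_\Omega fv+\int_{\Gamma_{\rm N}}qv-a(\mathcal D^mg+\mathcal N^mq,v)\qquad\forall v\in V^m_{\rm ms}.
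$$

**Step 4** Set $u_{\rm ms}=w^m+\mathcal D^mg+\mathcal N^mq$.

The space $V^m_{\rm ms}$ does not depend on the data, and no lifting of $g$ is needed. By linearity, Step 1 can be split into independent local problems using a partition of unity on the boundary. The function $w^m$ is unique even if the $\psi_i^{j,m}$ are linearly dependent. We make no claim about the condition number of the coarse matrix.

### 3.2 Analysis

We use three lemmas. The first shows that the restriction to oversampling regions causes no truncation error.

**Lemma 1.** *Problem (7) has the unique solution*
$$
w(\tau)=S_\tau(\mathcal L)\phi+\frac{\sinh(\tau\sqrt\Lambda)u_{\rm D}-\sqrt\Lambda\,S_\tau(\mathcal L)u_{\rm D}}{\sinh T}+\frac{\cosh(\tau\sqrt\Lambda)u_{\rm N}-C_\tau(\mathcal L)u_{\rm N}}{\cosh T}. \tag{9}
$$
*If $\phi$, $g$ and $q$ vanish outside a mesh set $\Sigma$, then $w(\tau)$ vanishes outside $\Sigma^m$ for $0\le\tau\le t$, and $w$ is also the unique solution on $\Sigma^m$. In particular, $V^m_{\rm ms}=S(\mathcal L)V^{\rm aux}$.*

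The second lemma describes the functions orthogonal to the multiscale space.

**Lemma 2.** *Let $e\in V$ satisfy $a(e,v)=0$ for all $v\in V^m_{\rm ms}$, and put $\Delta=\|e\|_a^2-\|C(\mathcal L)e\|_a^2$. Then*
$$
\Delta\ge0\qquad\text{and}\qquad\sqrt\Lambda\,\big|a(S(\mathcal L)u_{\rm D},e)\big|\le\sqrt\Delta\,\|u_{\rm D}\|_a .
$$

The third gives the constant one in front of the source term.

**Lemma 3.** *Let $r=C/\cosh T$. Put $\vartheta=0$ if $T\le2$ and $\vartheta=T^{-2}$ if $T>2$. Then for all $\mu>0$,*
$$
(1-r(\mu))^2\le\frac\mu\Lambda\Big(1+\vartheta\big(C(\mu)^2-1\big)\Big).
$$

*Proof of Lemma 1.* The bounds on $C_\tau$ and $S_\tau$ and dominated convergence show that (9) has the required regularity. It has the correct Dirichlet values, $w(0)=0$ and $\dot w(0)=\phi$. It suffices to check (8) for $v=\xi_k$. This follows from (4), because $C_\tau(\mu_k)$ and $S_\tau(\mu_k)$ solve $\ddot y+(\mu_k-\Lambda)y=0$, while $\sinh(\tau\sqrt\Lambda)$ and $\cosh(\tau\sqrt\Lambda)$ solve $\ddot y=\Lambda y$.

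The difference of two solutions takes values in $V$. Its coefficients solve homogeneous linear differential equations with zero initial data, so it vanishes. The same argument, with the local eigenfunctions, gives uniqueness on $\Sigma^m$.

It remains to locate the support. Put $\varrho=\beta\sum_{n=0}^{m-1}\chi_{\Sigma^n}$. The gradient of the $n$-th term vanishes almost everywhere outside $\Sigma^{n+1}\setminus\Sigma^n$. Hence
$$
\varrho=0\text{ on }\Sigma,\qquad\varrho=t\text{ outside }\Sigma^m,\qquad\mathbf A\nabla\varrho\cdot\nabla\varrho\le\tilde\kappa .
$$
Let $\zeta=(\varrho-\tau)_+^2$ and $\zeta'=2(\varrho-\tau)_+$, and define the continuously differentiable function
$$
E(\tau)=\frac12\int_\Omega\zeta\big(\tilde\kappa w^2+\mathbf A\nabla W\cdot\nabla W+\Lambda\tilde\kappa W^2\big)+\frac12\int_{\Gamma_{\rm N}}\zeta\,\mathbf bW^2 .
$$
Since $\zeta$ vanishes on $\Sigma$, the function $v=\zeta w(\tau)$ lies in $V$ and makes the right side of (8) zero. Differentiate $E$, insert (8) with this $v$, and drop two nonpositive terms:
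$$
\dot E\le2\Lambda\int_\Omega\zeta\tilde\kappa Ww-\int_\Omega\zeta'\Big(w\,\mathbf A\nabla W\cdot\nabla\varrho+\tfrac12\tilde\kappa w^2+\tfrac12\mathbf A\nabla W\cdot\nabla W\Big).
$$
The last integrand is nonnegative by the bound on $\nabla\varrho$, and the first term is at most $2\sqrt\Lambda E$. As $E(0)=0$, we get $E\equiv0$. Thus $w(\tau)=0$ outside $\Sigma^m$ for $\tau<t$, and by continuity for $\tau=t$. Consequently $w$ also solves the problem on $\Sigma^m$. ∎

*Proof of Lemma 2.* Put $y=S(\mathcal L)e\in V$ and $z=\sum_k\mu_kS(\mu_k)e_k\xi_k$. Since $e\in V$ and $\sqrt\mu\,S$ is bounded, we have $z\in L^2(\Omega)$ and
$$
s(z,v)=a(S(\mathcal L)v,e)\qquad\forall v\in L^2(\Omega). \tag{10}
$$
By Lemma 1 the right side vanishes for $v\in V^{\rm aux}$. Therefore (5) gives
$$
|s(z,v)|=|s(z,v-\pi v)|\le\Lambda^{-1/2}\|z\|_s\|v\|_a\qquad\forall v\in H^1(\Omega). \tag{11}
$$
Moreover, $s(z,y)=\|y\|_a^2$, and by (6),
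$$
\|z\|_s^2-\Lambda\|y\|_a^2=\sum_k(\mu_k-\Lambda)S(\mu_k)^2\,\mu_ke_k^2=\Delta .
$$
Choose $\gamma\in\mathbb R$ with $s(z,u_{\rm D})=\gamma\|u_{\rm D}\|_a^2$. By (11), this is possible even if $\|u_{\rm D}\|_a=0$. Since $a(y,u_{\rm D})=0$, the function $v=y+\gamma u_{\rm D}$ satisfies
$$
s(z,v)=\|y\|_a^2+\gamma^2\|u_{\rm D}\|_a^2=\|v\|_a^2 .
$$
Now (11) yields $\Lambda\|v\|_a^2\le\|z\|_s^2$, that is, $\Lambda\gamma^2\|u_{\rm D}\|_a^2\le\Delta$. Together with (10), this proves both claims. ∎

*Proof of Lemma 3.* Write $p=\mu/\Lambda$, $\epsilon=1/\cosh T$ and $c=\cos(T\sqrt{p-1})\in[-1,\cosh T]$. We must show that $(1-\epsilon c)^2\le R:=p(1+\vartheta(c^2-1))$. We use
$$
\text{(a)}\quad c\ge1-\tfrac12T^2(p-1),\qquad\qquad\text{(b)}\quad0\le1-\epsilon c\le\tfrac12pT .
$$
Inequality (a) follows from $\cos x\ge1-x^2/2$ and $\cosh x\ge1+x^2/2$. Inequality (b) follows from $|dc/dp|\le\frac12T\sinh T$ for $p\ge0$.

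Let $T\le2$. If $c\ge0$, then (b) gives $(1-\epsilon c)^2\le1-\epsilon c\le p$. If $c<0$, then $p>1$. In this case (a) and $\epsilon T^2/2\le1-\epsilon$ give $1-\epsilon c\le(1-\epsilon)p$, so $(1-\epsilon c)^2\le(1+\epsilon)(1-\epsilon)p\le p$.

Let $T>2$, so that $\vartheta<1/4$. By (a),
$$
R\ge\big(1-2\vartheta(c-1)\big)\big(1+\vartheta(c^2-1)\big)=1+\vartheta(c-1)^2\big(1-2\vartheta(c+1)\big). \tag{12}
$$
There are three cases.

- If $0\le c\le T^2/2-1$, then (12) gives $R\ge1\ge(1-\epsilon c)^2$.
- If $c>T^2/2-1$, then $1+\vartheta(c^2-1)\ge T^2/4\ge T/2$. By (b), $R\ge1-\epsilon c\ge(1-\epsilon c)^2$.
- If $c<0$, then (12) gives $R\ge1+\frac12\vartheta(1+|c|)^3\ge1+\frac{27}8\vartheta|c|$. Since $\cosh T\ge1+T^2/2+T^4/24\ge\frac34T^2$, we have $\epsilon\le\frac43\vartheta\le\frac13$. Hence $(1+\epsilon|c|)^2\le1+\frac{28}9\vartheta|c|\le R$. ∎

We can now prove the main result.

**Theorem 1.** *Assume A1–A3. Let $u$ solve (3), let $u_{\rm ms}$ be given by Steps 1–4, and put $T=\beta m\sqrt\Lambda$. Then*
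$$
\|u-u_{\rm ms}\|_a\le\frac{\|f\|_{s^{-1}}}{\sqrt\Lambda}+\left(\frac{\|u_{\rm D}\|_a^2}{\sinh^2T}+\frac{\|u-u_{\rm D}\|_a^2}{\cosh^2T}\right)^{1/2}.
$$
*The last term is at most $\|u\|_a/\sinh T$, and it equals $\|u\|_a/\cosh T$ if $g=0$.*

*Proof.* The error $e=u-u_{\rm ms}$ lies in $V$ and is $a$-orthogonal to $V^m_{\rm ms}$. By (9),
$$
e+w^m=\frac{\sqrt\Lambda\,S(\mathcal L)u_{\rm D}}{\sinh T}+\frac{C(\mathcal L)(u-u_{\rm D})}{\cosh T}+(1-r(\mathcal L))u_f .
$$
Take the $a$-product with $e$, and move $C(\mathcal L)$ and $r(\mathcal L)$ onto $e$. Lemma 2 and (4) give
$$
\|e\|_a^2\le\frac{\|u_{\rm D}\|_a}{\sinh T}\sqrt\Delta+\frac{\|u-u_{\rm D}\|_a}{\cosh T}\sqrt{\|e\|_a^2-\Delta}+\|f\|_{s^{-1}}\|(1-r(\mathcal L))e\|_s. \tag{13}
$$
By Lemma 3 and $\Delta\ge0$,
$$
\Lambda\|(1-r(\mathcal L))e\|_s^2\le\sum_k\mu_ke_k^2\Big(1+\vartheta\big(C(\mu_k)^2-1\big)\Big)=\|e\|_a^2-\vartheta\Delta\le\|e\|_a^2 .
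$$
Apply the Cauchy–Schwarz inequality in $\mathbb R^2$ to the first two terms of (13), and divide by $\|e\|_a$ if it is nonzero. ∎

For both weights in Section 2 we have $\|f\|_{s^{-1}}\le c_dHA_1^{-1/2}\|f\|_{L^2(\Omega)}$, where $c_d$ depends only on $d$. Hence
$$
\beta m\sqrt\Lambda\ge\operatorname{arsinh}(1/H)\quad\Longrightarrow\quad\|u-u_{\rm ms}\|_a\le H\left(\frac{c_d\|f\|_{L^2(\Omega)}}{\sqrt{A_1\Lambda}}+\|u\|_a\right).
$$
This condition involves neither the contrast nor the Robin coefficient, and no inverse, trace or overlap constant is needed. It can be met with $m=1$ by taking $\Lambda$ of order $\log^2(1/H)$.

### 3.3 Extensions

The source can be corrected like the Neumann datum. Add $f\cosh(\tau\sqrt\Lambda)/\cosh T$ to the right side of the equation in (7), and include the support of $f$ in $\Sigma$. This replaces $u_{\rm N}$ by $u_{\rm N}+u_f$ in (9). The proof above then gives (2) without its first term.

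A standard discretization of (7) need not preserve supports exactly, so we give a discrete version that does. Let $W_h$ be the lowest order Lagrange space on a refinement $\mathcal T^h$ that resolves $\Gamma_{\rm D}$, and put $V_h=W_h\cap V$. Assume that $g$ is the trace of a function in $W_h$. In the rest of this subsection, $u$, $u_{\rm D}$ and $u_{\rm N}$ denote the finite element solutions.

Replace $s$ by the lumped product
$$
s_h(v,w)=\sum_{E\in\mathcal T^h}\frac1{N_{\rm v}}\Big(\int_E\tilde\kappa\Big)\sum_{x\text{ vertex of }E}v|_E(x)\,w|_E(x),
$$
and compute $V^{\rm aux}$ in the spaces $W_h|_{K_i}$. Then (5) holds on $W_h$. Let $P_h$ be the $s_h$-orthogonal projection onto $V_h$, which is a nodal average. Define $\mathcal L_h$ on $V_h$ by $s_h(\mathcal L_hv,w)=a(v,w)$, and let $\bar\mu>\Lambda$ bound its spectrum. With the Chebyshev polynomials $\mathsf T_{2n+1}$ and $\mathsf U_{2n}$, $n\ge1$, redefine
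$$
y(\mu)=\sqrt{\frac{\bar\mu-\mu}{\bar\mu-\Lambda}},\qquad S=\frac{\mathsf U_{2n}(y)}{\sqrt{\bar\mu-\Lambda}},\qquad\hat C=\mathsf T_{2n+1}(y),\qquad C=\frac{y}{y(0)}\hat C .
$$
By parity, $S$ and $C$ are polynomials in $\mu$, of degrees $n$ and $n+1$. In Steps 1 and 2, use
$$
\psi_i^j=S(\mathcal L_h)P_h\phi_i^j,\qquad\mathcal Dg=u_{\rm D}-\frac{S(\mathcal L_h)P_hu_{\rm D}}{S(0)},\qquad\mathcal Nq=u_{\rm N}-\frac{C(\mathcal L_h)u_{\rm N}}{C(0)}.
$$

These functions require only sparse matrix–vector products. Indeed, $g^0=u_{\rm D}-P_hu_{\rm D}$ is the nodal extension of $g$ by zero. The polynomials $1-S/S(0)$ and $1-C/C(0)$ are divisible by $\mu$. The functions $\mathcal L_hP_hu_{\rm D}$ and $\mathcal L_hu_{\rm N}$ are the $s_h$-representatives of $v\mapsto-a(g^0,v)$ and $v\mapsto\int_{\Gamma_{\rm N}}qv$. Each application of $\mathcal L_h$ adds one fine layer to a support, so all three functions are supported within $n+1$ fine layers of their data.

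**Theorem 2.** *The discrete method satisfies (2) with $T=(2n+1)\operatorname{artanh}\sqrt{\Lambda/\bar\mu}$ and with $\|f\|_{s^{-1}}$ replaced by $2\sup_{0\ne v\in V_h}\int_\Omega fv\,/\,\|v\|_{s_h}$.*

*Proof.* The identity $\mathsf T_{2n+1}^2+(1-y^2)\mathsf U_{2n}^2=1$ gives (6) for the pair $(\hat C,S)$. The proof of Lemma 2 therefore applies with $\hat C(\mathcal L_h)$ and $S(\mathcal L_h)P_h$. In particular, $\|\hat C(\mathcal L_h)e\|_a\le\|e\|_a$. Since $|C|\le|\hat C|$ on $[0,\bar\mu]$ and $C(0)=\cosh T$, inequality (13) remains valid. It now suffices to show that
$$
\Lambda(1-r)^2/\mu\le2+2\hat C^2\qquad\text{on }(0,\bar\mu],
$$
for this gives $\Lambda\|(1-r(\mathcal L_h))e\|_{s_h}^2\le4\|e\|_a^2$.

For $\mu\ge\Lambda$, the inequality follows from $|r|\le|\hat C|$. For $\mu<\Lambda$, write $r=\prod_{j=1}^{n+1}(1-\mu/\nu_j)$, where $\nu_j\in(\Lambda,\bar\mu]$, and put $\sigma=\sum_j1/\nu_j$. Then $(1-r)^2\le\min\{1,\mu\sigma\}$. The polynomial $\hat C^2$ has the same set of zeros as $r$ and equals $1$ at $\Lambda$. Hence
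$$
\frac{\Lambda(1-r)^2}\mu\le1+(\Lambda-\mu)\sigma\le\prod_j\frac{\nu_j-\mu}{\nu_j-\Lambda}\le\hat C^2.\qquad∎
$$

For example, take cubic meshes, $\mathbf b=0$, a scalar coefficient $\kappa$ that is constant on fine cells, and $\tilde\kappa=\beta^2\kappa/H^2$. The stiffness matrix of a fine cell, relative to the lumped mass matrix with weight $\kappa$, has eigenvalues $4h^{-2}j\,3^{1-j}\le4h^{-2}$ for $0\le j\le d$. We may thus take $\bar\mu=4H^2/(\beta h)^2$, provided this exceeds $\Lambda$. With $n+1=mH/h$, the basis functions are supported in $K_i^m$, and $T\ge\beta\big(m-\frac h{2H}\big)\sqrt\Lambda$. The discretization costs at most half of a fine layer.

## 4 Worst-case examples

We work in the plane on meshes of unit squares. In Sections 4.1 and 4.2 the weight is $\tilde\kappa=\lambda_{\max}(\mathbf A)$, so that $\beta=1$ and $T=m\sqrt\Lambda$. Scaling gives the same statements for the weight $\beta^2\lambda_{\max}(\mathbf A)/H^2$ with any $\beta$ and $H$. The worst case is taken over coefficients of unrestricted contrast. We first build a layered medium with many eigenvalues just above $\Lambda$.

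**Lemma 4.** *Let $\Lambda,\delta>0$ and $n\ge1$. There is a positive function $\kappa_0$ with $\kappa_0,\kappa_0^{-1}\in L^\infty(0,1)$ such that the Neumann problem $-(\kappa_0\varphi')'=\omega^2\kappa_0\varphi$ has eigenvalues $0=\omega_0^2<\Lambda<\omega_1^2\le\dots\le\omega_n^2<\Lambda+\delta$ as its $n+1$ smallest.*

*Proof.* Choose $\gamma\in(0,1)$ with $\gamma^2\pi^2n^2<\delta$, and put $\rho(x)=e^{2\sqrt\Lambda x/\gamma}$. The Neumann problem $-\gamma^2(\rho\varphi')'=\mu\rho\varphi$ has the eigenvalues $0$ and $\Lambda+\gamma^2\pi^2j^2$, $j\ge1$, the latter with $\varphi'=\rho^{-1/2}\sin(j\pi x)$.

Let $p$ be 1-periodic and equal to $1\pm\sqrt{1-\gamma^2}$ on the two halves of a period. Put $\kappa_J(x)=\rho(x)p(Jx)$. As $J\to\infty$, we have $\kappa_J\to\rho$ and $1/\kappa_J\to1/(\gamma^2\rho)$ weakly-$*$ in $L^\infty$. The solutions of
$$
\varphi'=\sigma/\kappa_J,\qquad\sigma'=-\mu\kappa_J\varphi,\qquad(\varphi,\sigma)(0)=(1,0)
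$$
are uniformly Lipschitz for bounded $\mu\in\mathbb C$, so they converge to the solution of the limit system. The eigenvalues are the zeros of the entire function $\mu\mapsto\sigma(1)$, and these zeros are simple. By the theorems of Vitali and Hurwitz, they converge to the eigenvalues listed above. Take $\kappa_0=\kappa_J$ with $J$ large. ∎

### 4.1 Model problem 1

Let $\Omega=(0,L)^2$ with an integer $L>m$, and let $f=0$ and $\mathbf b=0$. Impose $u=0$ on the right side and zero flux on the horizontal sides. On the left side $\Sigma=\{x_1=0\}$, prescribe either Neumann data (case N) or Dirichlet data (case D). Then $\Sigma^m=\{x_1\le m\}$.

**Theorem 3.** *Let $\Lambda>0$, $D\in\mathbb N$ and $\varepsilon\in(0,1)$. There is a scalar coefficient for which $l_i+1=\lceil\sqrt\Lambda/\pi\rceil$ gives $\lambda_i^{l_i+1}\ge\Lambda$ and which has the following property. For every subspace $X\subset V$ with $\dim X\le D$ there is a datum on $\Sigma$, with solution $u\neq0$, such that*
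$$
\|u-v-w\|_a\ge(1-\varepsilon)\|u\|_a\cdot\begin{cases}1/\cosh T&\text{in case N},\\ 1/\sinh T&\text{in case D},\end{cases}
$$
*for all $w\in X$ and all $v\in u+V$ that vanish outside $\Sigma^m$.*

The functions in $X$ may have global support, and the corrector $v$ may depend on the datum in any way. For $D\ge\dim V^{\rm aux}$, the method of Section 3.1 is a competitor. Theorems 1 and 3 thus show that the optimal worst-case relative errors are exactly $1/\cosh T$ and $1/\sinh T$.

*Proof.* Apply Lemma 4 with $n=D+1$ and a small $\delta$. Extend $\kappa_0$ and its eigenfunctions $\varphi_j$ evenly and 2-periodically, and normalize them so that $\int_0^L\kappa_0\varphi_i\varphi_j=\delta_{ij}$. Put $\kappa=\kappa_0(x_2)$ for $x_1<m$ and $\kappa=\delta\kappa_0(x_2)$ for $x_1>m$. The eigenvalues on each element are $\pi^2k^2+\omega_j^2$ with $j,k\ge0$. Exactly $\lceil\sqrt\Lambda/\pi\rceil$ of them are below $\Lambda$.

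For $1\le j\le n$, write $\mathsf c_j=\cosh(m\omega_j)$, $\mathsf s_j=\sinh(m\omega_j)$ and $\eta_j=\delta\coth((L-m)\omega_j)$. Set $u_j=U_j(x_1)\varphi_j(x_2)$, where
$$
U_j(x)=\begin{cases}\cosh(\omega_j(m-x))+\eta_j\sinh(\omega_j(m-x)),&x\le m,\\ \sinh(\omega_j(L-x))/\sinh(\omega_j(L-m)),&x\ge m.\end{cases}
$$
The function $u_j$ and its flux are continuous at $x_1=m$. Thus $u_j$ solves the model problem with its own datum on $\Sigma$. Integration by parts gives
$$
\|u_j\|_a^2=-U_j(0)U_j'(0)=\omega_j(\mathsf c_j+\eta_j\mathsf s_j)(\mathsf s_j+\eta_j\mathsf c_j).
$$

Define $u_j^\sharp\in V$ by $u_j^\sharp=u_j$ for $x_1\ge m$. For $x_1\le m$, let it equal $\cosh(\omega_jx_1)\varphi_j/\mathsf c_j$ in case N and $\sinh(\omega_jx_1)\varphi_j/\mathsf s_j$ in case D. Then $\|u_j^\sharp\|_a^2$ equals $\omega_j(\mathsf s_j/\mathsf c_j+\eta_j)$ and $\omega_j(\mathsf c_j/\mathsf s_j+\eta_j)$, respectively. Therefore
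$$
\frac{\|u_j^\sharp\|_a^2}{\|u_j\|_a^2}=\frac1{\mathsf c_j(\mathsf c_j+\eta_j\mathsf s_j)}\ \text{ in case N},\qquad\frac{\|u_j^\sharp\|_a^2}{\|u_j\|_a^2}=\frac1{\mathsf s_j(\mathsf s_j+\eta_j\mathsf c_j)}\ \text{ in case D}. \tag{14}
$$
As $\delta\to0$, these ratios tend to $\cosh^{-2}T$ and $\sinh^{-2}T$, uniformly in $j$.

On $\{x_1<m\}$, the function $u_j^\sharp$ solves the homogeneous equation with homogeneous conditions on $\partial\Omega$. It is therefore $a$-orthogonal to $Z=\{z\in V:z=0\text{ for }x_1>m\}$. Since $n>\dim X$, some nonzero combination $u^\sharp=\sum_j\alpha_ju_j^\sharp$ is also $a$-orthogonal to $X$. Put $u=\sum_j\alpha_ju_j$.

For $v$ and $w$ as in the statement, $u-v-u^\sharp\in Z$. Hence $a(u-v-w,u^\sharp)=\|u^\sharp\|_a^2$, and so $\|u-v-w\|_a\ge\|u^\sharp\|_a$. Each of the families $(u_j)$ and $(u_j^\sharp)$ is $a$-orthogonal, so (14) proves the claim for small $\delta$. ∎

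The constant in the source term of (2) is sharp up to the exponentially small quantity $1/\cosh T$. To see this, take $\kappa=\kappa_0(x_2)$ on all of $\Omega$ in case N, with $q=0$. The functions $\cos(\pi x_1/(2L))\varphi_j(x_2)$, $1\le j\le n$, are global eigenfunctions with eigenvalues below $\Lambda'=\Lambda+\delta+\pi^2/(4L^2)$. Some nonzero combination $u$ is $a$-orthogonal to $X$, and its error is $\|u\|_a\ge\|f\|_{s^{-1}}/\sqrt{\Lambda'}$. Letting $\delta\to0$ and $L\to\infty$ shows that any general bound $C_1\|f\|_{s^{-1}}/\sqrt\Lambda+C_2\|u\|_a$ must have $C_1+C_2\ge1$.

### 4.2 Model problem 2

The supports of the basis functions alone force the factor $1/\cosh T$, even when the boundary data vanish.

**Theorem 4.** *Let $\Lambda>0$, $m\ge1$, $C_1\ge0$ and $0\le C_2<1/\cosh T$. There are a rectangle, a matrix coefficient and numbers $l_i$ with $\lambda_i^{l_i+1}\ge\Lambda$ such that the following holds. Let $Y\subset V$ be spanned by $l_i+1$ functions supported in $K_i^m$ for each $i$. Then for some $f$, with $g=q=0$,*
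$$
\inf_{w\in Y}\|u-w\|_a>C_1\|f\|_{s^{-1}}+C_2\|u\|_a .
$$

*Proof.* Take the coefficient of Theorem 3 in case N, with $D=L^2\lceil\sqrt\Lambda/\pi\rceil$ and $(1-\varepsilon)/\cosh T>C_2$. Attach the column $Q=(-1,0)\times(0,L)$, with zero flux on its outer boundary. On $Q$ put $\mathbf A=\kappa_0(x_2)\operatorname{diag}(M,1/M)$ with $M\ge1$, and choose $l_i$ so large that $\lambda_i^{l_i+1}\ge\Lambda$. Extend the profiles by
$$
U_j(x)=U_j(0)+U_j'(0^+)\frac{x(x+2)}{2M},\qquad-1\le x\le0 .
$$
The flux of $u_j$ is continuous at $x_1=0$ and vanishes at $x_1=-1$. Thus $u_j$ solves (3) with zero boundary data and source $\kappa_0\varphi_j\big(\omega_j^2U_j/M-U_j'(0^+)\big)\mathbf 1_Q$. Since $\tilde\kappa=M\kappa_0$ on $Q$, every combination $u$ of the $u_j$ with unit energy on $(0,L)^2$ satisfies
$$
\|f\|_{s^{-1}}^2=O(1/M),\qquad\|u\|_a^2=1+O(1/M),
$$
uniformly in the combination.

The spanning functions of $Y$ that belong to elements in $Q$ vanish for $x_1>m$. The remaining ones span a space of dimension at most $D$. Restrict all of them to $(0,L)^2$. The proof of Theorem 3 gives a normalized combination $u$ whose distance from $Y$ is at least $(1-\varepsilon)/\cosh T$. The claim follows for large $M$, which can be chosen independently of $Y$. ∎

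### 4.3 Model problem 3

Finally, we show that no sharper analysis of the original method can give a contrast-independent bound such as (2). Let $L=6m+4$, $\Omega=(0,L)\times(0,1)$ and $K_i=[i-1,i]\times[0,1]$. Put $\kappa=1$ on $K_1$ and $\kappa=M$ elsewhere, with $\tilde\kappa=24\kappa$ and $l_i=0$. Impose $u=0$ at $x_1=0$, unit flux at $x_1=L$ and zero flux elsewhere, and let $f=0$. Then $\|u\|_a^2=1+(L-1)/M$, and $u\ge1$ for $x_1\ge1$. Here $\Lambda=\pi^2/24$, so Theorem 1 bounds the relative error of the new method by $1/\cosh(m\pi)$ for every $M$.

**Proposition 1.** *For every fixed $m\ge1$, the error $e$ of the method of [19], with $\tilde g=0$, satisfies $\liminf_{M\to\infty}\|e\|_a/\|u\|_a\ge1$.*

*Proof.* The basis function $\psi_i$ of [19] solves $a(\psi_i,v)+s(\pi\psi_i,\pi v)=s(\mathbf 1_{K_i},\pi v)$ among the functions in $V$ supported in $K_i^m$. The Neumann corrector solves the analogous problem on $K_L^m$ with right side $\int_{\Gamma_{\rm N}}qv$. By uniqueness, all these functions depend on $x_1$ only.

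On $I=(2m+1,4m+3)$, the numerical solution has the form $w=\sum_{i=m+2}^{5m+3}\alpha_i\psi_i$. These $\psi_i$ are translates of one symmetric function that does not depend on $M$. They solve $-\psi_i''+24\,\pi\psi_i=24\cdot\mathbf 1_{K_i}$ on their patches with zero end values, where $\pi\psi_i$ is the elementwise mean.

The one-sided derivatives at the ends of a patch are nonzero. Otherwise, on an outer element with outer endpoint $x_0$ and mean $\bar\psi$, we would have $\psi_i=12\bar\psi(x_1-x_0)^2$. Taking means gives $\bar\psi=4\bar\psi$, so $\psi_i$ vanishes there. Repeating this inward from both ends, $\psi_i$ is a quadratic on $K_i$ with two double zeros. Then $\psi_i\equiv0$, which contradicts its equation.

Suppose that $w$ is constant on $I$. Then $w'$ has no jump at the interior nodes of $I$, which forces $\alpha_{i+2m+1}=-\alpha_i$ for $m+2\le i\le3m+2$. So $w$ takes opposite values on the first and last elements of $I$, and the constant is zero. By equivalence of norms in finite dimensions, all such sums satisfy $\|w\|_{L^\infty(I)}\le C_m\|w'\|_{L^2(I)}$, with $C_m$ independent of $M$.

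Since $e$ vanishes at $x_1=0$, evaluating $u=e+w$ at a point of $I$ gives
$$
1\le(1+L/M)^{1/2}\|e\|_a+C_mM^{-1/2}\big(\|e\|_a+\|u\|_a\big).
$$
Letting $M\to\infty$ completes the proof. ∎
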